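\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\usepackage[mathscr]{euscript}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\demo}{\hfill$\circ$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Br}{\mathscr{C}}
\newcommand{\cB}{\overline{B}}
\newcommand{\Mdi}{\mathscr{M}_{\mathrm{di}}}
\newcommand{\Tfin}{\mathbb{T}^{\mathrm{fin}}}
\newcommand{\Tdi}{\mathbb{T}^{\mathrm{di}}}
\newcommand{\Tbf}{\mathbb{T}^{\mathrm{bf}}}
\newcommand{\Ttame}{\mathbb{T}^{\mathrm{tame}}}
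\newcommand{\Text}{\widehat{\mathbb{T}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\dGV}{d_{\mathrm{GV}}}
\newcommand{\dera}{\delta^{\mathrm{era}}}
\newcommand{\GV}{\xrightarrow{\mathrm{GV}}}
\newcommand{\ME}{\xrightarrow{\mathrm{GVme}}}

\begin{document}
\title{\Large\textbf{Mass erasure on infinitely measured $\R$-trees:\\ limit theorems without tightness, and the completion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gl\"uckstad \cite{G26} extended the mass erasure semigroup $(\E_h)_{h\ge0}$ of Duquesne and Winkel \cite{DW26} to $\R$-trees with discretely infinite measures, and obtained limit theorems under tightness assumptions on cut-off trees. We determine the exact role of these assumptions for every non-null limit. Tightness is necessary for Gromov-vague convergence to pass to the erasures, and it can be tested on masses of balls at one erasure parameter. Under convergence in the sense of mass erasure, tightness of the erasures is automatic. It can therefore be dropped from the convergence theorem for mass-erased subtrees and from the criterion for Gromov-vague convergence.

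We then describe the completion of the space of discretely infinitely measured trees, using trees with finite or infinite mass at infinity. The space is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$ in its completion. Hence it is Lusin, which answers a question from \cite{G26}, and it is not completely metrizable, although it has a natural Polish enlargement. We also give a necessary and sufficient condition for the existence of a limit, which corrects the existence theorem of \cite{G26}. Finally, we show that random trees converge in law as soon as each of their erasures does.
\end{abstract}

\section{Introduction}
In this paper, we study the limit theory of \emph{mass erasure} for $\R$-trees of infinite total mass. Our aims are to decide which tightness assumptions this theory needs, and to identify the space in which its limits lie.

Since the work of Aldous on continuum random trees \cite{A93}, it has become standard to formulate scaling limits of trees in Gromov-type topologies \cite{EPW06,GPW09,ALW16}. Duquesne and Winkel \cite{DW26} introduced a weaker mode of convergence for trees with a finite measure. Their operator $\E_h$ takes mass $h$ away from every fringe subtree, and a sequence converges in the sense of mass erasure when all its erasures converge. They proved that $\E_h$ is Gromov--Prokhorov continuous, that convergence of height measures closes the gap to Gromov--Prokhorov convergence, and that one obtains a complete space by allowing diffuse mass on the boundary of the tree.

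Gl\"uckstad \cite{G26}, with supercritical forests in view, extended $\E_h$ to \emph{discretely infinite} measures and worked in the Gromov-vague topology of Athreya, L\"ohr and Winter \cite{ALW16}. Mass can now escape to infinity, and $\E_h$ is no longer continuous. Each of the four main limit theorems in \cite{G26} (Theorems 2.18--2.20 and 2.22) therefore assumes that certain restrictions of the measures are tight. The completion of the resulting space is left undetermined there, and \cite{G26} Remark 2.25 asks whether the space is Lusin.

We show that escaping mass always leaves a trace at bounded height, unless the limit is the null tree. As a result, the tightness assumption of \cite{G26} Theorem 2.18 is necessary as well as sufficient, and the tightness assumptions on the erasures in Theorems 2.19 and 2.20 are redundant. Keeping track of the escaping mass also yields the completion and the Lusin property. It further shows that the conclusion of \cite{G26} Theorem 2.22 can fail under the hypotheses stated there (Example \ref{ex:binary}), and we replace that theorem by an exact criterion. The idea of completing the space by mass at infinity, and the use of height measures, come from the finite theory of \cite{DW26}. Localization by finite measures is the cut-off method of \cite{G26}.

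Section \ref{sec:main} contains the definitions and the main results. Section \ref{sec:prelim} collects preliminaries, Section \ref{sec:fixed} treats mass erasure on a fixed tree, and Section \ref{sec:gromov} proves the main results in the Gromov setting.

\section{Main definitions and results}\label{sec:main}
\subsection{Discretely infinite measures and mass erasure}\label{subsec:recall}
A \emph{tree} is a complete separable rooted $\R$-tree $(T,d,\rho)$. We write $|x|=d(\rho,x)$ for the height of $x$, $x\wedge y$ for the most recent common ancestor, and $\theta_xT=\{y: x\in[\rho,y]\}$. In any tree, $B_r=\{|x|<r\}$ and $\cB_r=\{|x|\le r\}$. A subtree is of \emph{finite type} if it is a finite union of segments $[\rho,x]$. If $P$ is a set of points of equal height, then $\Cut(T,P)$ is $T$ with the strict descendants of $P$ removed.

We recall the setting of \cite{G26}. Let $\mu$ be a Borel measure on $T$ which is finite on bounded sets. Its \emph{skeleton} is $\{\rho\}\cup\{x:\mu(\theta_xT)=\infty\}$, and $\bullet^r(\mu)$ is the set of skeleton points of height $r$. We write $\mu\in\Mdi(T)$ if, for every $r>0$, the skeleton meets $\cB_r$ in a subtree of finite type and $\mu(\Cut(T,\bullet^r(\mu)))<\infty$. These are the finite and the discretely infinite measures. A radius $r>0$ is \emph{$\mu$-nice} if the sphere $\{|x|=r\}$ is $\mu$-null and contains no branch point. All but countably many radii are nice. For $h>0$ the mass-erased subtrees are
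\[
R_{\mu,h}=\{\rho\}\cup\{x:\mu(\theta_xT)\ge h\},\qquad R_{\mu,h+}=\overline{\textstyle\bigcup_{h'>h}R_{\mu,h'}}.
\]
For finite $\mu$, the tree $R_{\mu,h}$ is of finite type and there is a unique finite measure $\E_h\mu$ with
\begin{equation}\label{eq:ME}
\E_h\mu(\theta_xT)=(\mu(\theta_xT)-h)_+\qquad\text{for all }x\in T
\end{equation}
(\cite{DW26} Lemma 3.12 and Proposition 3.18). For $\mu\in\Mdi(T)$, the erasure $\E_h\mu$ lies in $\Mdi(T)$ and satisfies \eqref{eq:ME}. It is determined by the fact that, for nice $r$, it agrees on $B_r$ with the $h$-erasure of the finite measure
\begin{equation}\label{eq:cut}
\mu|_{\Cut(T,\bullet^r(\mu))}+h\textstyle\sum_{x\in\bullet^r(\mu)}\delta_x
\end{equation}
(\cite{G26} Proposition 4.9 and Lemma 4.12). We set $\E_0\mu=\mu$.

A measured tree is \emph{minimal} if it is the closed span of the root and the support of the measure. Let $\Tfin\subseteq\Tdi\subseteq\Tbf$ be the sets of isometry classes $\bmu=[T,d,\rho,\mu]$ of minimal trees whose measure is, respectively, finite, in $\Mdi(T)$, or boundedly finite. A measured tree which is not minimal stands for its minimal subtree. The null tree is denoted by $\zero$. The Gromov-vague distance is
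\[
\dGV(\bmu,\bnu)=\int_0^\infty e^{-r}\big(1\wedge d_{\mathrm{GP}}(\mu|_{\cB_r},\nu|_{\cB_r})\big)\,dr,
\]
where $d_{\mathrm{GP}}$ is the rooted Gromov--Prokhorov distance. We write $\bmu_n\ME\bmu$ if $\E_h\bmu_n\GV\E_h\bmu$ for all $h>0$. Throughout, we fix a strictly decreasing sequence $h_p\searrow0$ and, as in \cite{G26}, set
\begin{equation}\label{eq:dera}
\dera(\bmu,\bnu)=\sum_{p\ge1}2^{-p}\,\dGV(\E_{h_p}\bmu,\E_{h_p}\bnu).
\end{equation}

\subsection{Limit theorems without tightness}
We first name the tightness hypothesis of \cite{G26} Theorem 2.18.

\begin{defin}[Cut-tightness]
Let $\bmu,\bmu_n\in\Tdi$. The sequence $(\bmu_n)$ is \emph{cut-tight at $r$} relative to $\bmu$ if there are sets $P_n\subseteq T_n$ of at most $|{\bullet^r(\mu)}|$ points of height $r$ such that
\begin{equation}\label{eq:cuttight}
\lim_{R\to\infty}\limsup_{n\to\infty}\mu_n\big(\Cut(T_n,P_n)\setminus\cB_R\big)=0.
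\end{equation}
It is \emph{cut-tight} if this holds for arbitrarily large $\mu$-nice radii $r$.
\end{defin}

\begin{thm}[Convergence of mass erasures]\label{thm:A}
Let $\bmu_n\GV\bmu$ in $\Tdi$, with $\bmu\ne\zero$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item $(\bmu_n)$ is cut-tight relative to $\bmu$.
\item $\E_{a_n}\bmu_n\GV\E_a\bmu$ whenever $a_n\to a$ in $[0,\infty)$.
\item $\E_h\bmu_n\GV\E_h\bmu$ for one $h\in(0,\mu(T))$.
\item For one $h\in(0,\mu(T))$ and arbitrarily large $\mu$-nice $r$, $\limsup_n\E_h\mu_n(\cB_r)\le\E_h\mu(\cB_r)$.
\end{enumerate}
\end{thm}

For $a>0$, the implication $(a)\Rightarrow(b)$ is \cite{G26} Theorem 2.18. We give an independent proof of it. The next theorem has no tightness hypothesis.

\begin{thm}[Tightness is automatic]\label{thm:B}
Let $\bmu,\bmu_n\in\Tdi$ with $\bmu\neq\zero$, and suppose that $\E_{h_p}\bmu_n\GV\E_{h_p}\bmu$ for every $p$. Then $\bmu_n\ME\bmu$, and the following hold.
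\begin{enumerate}[$(i)$]
\item Let $r$ be $\mu$-nice, and let $P_n$ consist of the $|{\bullet^r(\mu)}|$ points $x\in T_n$ of height $r$ with the largest values of $\mu_n(\theta_xT_n)$. This set is well defined for large $n$, and for every $h>0$, \eqref{eq:cuttight} holds with $\E_h\mu_n$ in place of $\mu_n$.
\item If $a_n\to a$ in $(0,\infty)$ and $R_{\mu,a+}=R_{\mu,a}$, then $R_{\mu_n,a_n}\to R_{\mu,a}$ in the local Gromov--Hausdorff topology.
\item $\bmu_n\GV\bmu$ if and only if $\liminf_n\mu_n(\cB_r)\ge\mu(\cB_r)$ for almost every $r$. In that case $(\bmu_n)$ is cut-tight relative to $\bmu$.
\end{enumerate}
\end{thm}

Part $(i)$ is the tightness of the erasures assumed in \cite{G26} Theorems 2.19 and 2.20. By $(iii)$, the height measures of cut-off measures in \cite{G26} Theorem 2.20 can be replaced by the height measures of the $\mu_n$ themselves, and vague convergence of these is enough.

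\begin{example}
The two remaining restrictions are needed. On $T=[0,\infty)$, the measures $\mu_n=\delta_n$ and all their erasures tend to $\zero$. Yet $(\bmu_n)$ is not cut-tight, and $R_{\mu_n,1/2}=[0,n]$. So $\bmu\ne\zero$ cannot be dropped. For $\mu_n=(1-\frac1n)\delta_1$ and $\mu=\delta_1$ we have $R_{\mu_n,1}=\{0\}$ and $R_{\mu,1}=[0,1]$. So $R_{\mu,a+}=R_{\mu,a}$ cannot be dropped, even for constant $a_n$, contrary to the footnote to \cite{G26} Theorem 2.19.\demo
\end{example}

\subsection{Mass at infinity, completion and existence of a limit}
For $r\in\R$, let $\Br_r$ be the countable set of connected components of $T\setminus\cB_r$. We call them the \emph{branches of level $r$}. In particular, $T$ is the only branch of negative level. For $C\in\Br_r$ and $s\ge r$, let $\Br_s(C)=\{C'\in\Br_s:C'\subseteq C\}$.

\begin{defin}[Extended measures]
An \emph{extended measure} $\mu$ on $T$ consists of a boundedly finite measure $\mu^\circ$, called its \emph{visible part}, and a number $\mu[C]\in[0,\infty]$ for each branch $C$, such that
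\begin{gather}
\mu[C]=\mu^\circ(C\cap\cB_s)+\sum_{C'\in\Br_s(C)}\mu[C']\qquad\text{for all }r\le s\text{ and }C\in\Br_r,\label{eq:E1}\\
\sum_{C\in\Br_r}\mu[C]\wedge1<\infty\qquad\text{for all }r.\label{eq:E2}
\end{gather}
It is \emph{proper} if $\mu[C]=\mu^\circ(C)$ for every branch $C$.
\end{defin}

We always have $\mu[C]\ge\mu^\circ(C)$, and we think of the excess as mass at the far ends of the rays in $C$. The proper extended measures are exactly the elements of $\Mdi(T)$, and every visible part lies in $\Mdi(T)$ (Lemma \ref{lem:di}). In Lemma \ref{lem:erasure} we extend the erasure semigroup by setting $\E_h\mu[C]=(\mu[C]-h)_+$ and imposing the \emph{balance formula}
\begin{equation}\label{eq:balance}
(\E_h\mu)^\circ(C\cap\cB_s)=\mu^\circ(C\cap\cB_s)+\sum_{C'\in\Br_s(C)}\big(\mu[C']\wedge h\big)-\mu[C]\wedge h.
\end{equation}
We call $\mu$ \emph{tame} if $\E_h\mu$ is proper for every $h>0$. This is the infinite-mass counterpart of the class of measures with which \cite{DW26} completes the finite theory.

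An extended measured tree is \emph{minimal} if $\mu[C]>0$ for all branches of non-negative level. Let $\Text$ be the set of isometry classes of such trees, and let $\Ttame$ be the subset of tame ones. Then $\Tdi\subseteq\Ttame\subseteq\Text$, and the definition of $\ME$ makes sense on $\Ttame$. We extend $\dera$ to a pseudo-metric on $\Text$ by using the visible parts of the erasures in \eqref{eq:dera}. Let $\X$ be the metric space obtained by identifying points at distance zero.

We use \emph{Polish} in its topological sense. A metrizable space is \emph{Lusin} if it is homeomorphic to a Borel subset of a Polish space.

\begin{thm}[Completion and the Lusin property]\label{thm:C}\leavevmode
\begin{enumerate}[$(i)$]
\item $\X$ is the completion of $(\Tdi,\dera)$, and it is separable. A set $\Pi\subseteq\Text$ is relatively compact in $\X$ if and only if $\sup_{\bmu\in\Pi}(\E_1\mu)^\circ(\cB_r)<\infty$ for every $r$.
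\item On $\Ttame$, $\dera$ is a metric and it metrizes $\ME$. The set $\Ttame$ is $G_\delta$ in $\X$, and is therefore Polish.
\item The set $\Tdi$ is $F_{\sigma\delta}$ but not $G_{\delta\sigma}$ in $\X$. Hence $(\Tdi,\dera)$ is Lusin but not completely metrizable. Its Borel sets are those of $(\Tdi,\dGV)$.
\end{enumerate}
\end{thm}

No non-null tame tree is identified with another tree in $\X$ (Proposition \ref{prop:unique}). Other identifications do occur, whatever erasure parameters are used (Example \ref{ex:swap}), and we do not classify them.

\begin{thm}[Existence of a limit]\label{thm:D}
Let $\bmu_n\in\Tdi$, and suppose that $\E_{h_p}\bmu_n\GV\bnu_p\in\Tbf$ for every $p$. Then there is $\bmu\in\Text$ with $\bnu_p=(\E_{h_p}\bmu)^\circ$ for all $p$, and $\bnu_p$ has a Gromov-vague limit $\bnu_\infty\in\Tdi$ as $p\to\infty$. If every $\bnu_p$ is null, then $\bmu_n\ME\zero$. Otherwise, fix any $p$ with $\bnu_p\ne\zero$.
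\begin{enumerate}[$(i)$]
\item $(\bmu_n)$ has a $\mathrm{GVme}$-limit in $\Ttame$ if and only if $\bnu_p=\E_{h_p-h_q}\bnu_q$ for all $q>p$. This holds if and only if $(\E_{h_q}\bmu_n)_n$ is cut-tight relative to $\bnu_q$ for all $q>p$.
\item $(\bmu_n)$ has a $\mathrm{GVme}$-limit in $\Tdi$ if and only if $\bnu_p=\E_{h_p}\bnu_\infty$. The limit is then $\bnu_\infty$.
\end{enumerate}
To verify either equality, it suffices to compare the masses of $\cB_r$ for arbitrarily large $r$.
\end{thm}

\begin{example}\label{ex:binary}
Theorem 2.22 of \cite{G26} asserts that a limit exists in $\Tdi$ if the sequences $(\E_{h_p}\mu_n)_n$ and $(\nu_p)_p$ satisfy \eqref{eq:cuttight} on their cut-off trees. These conditions do not suffice. Let $T$ be the infinite binary tree with unit edges, in which every vertex has two children. Let $\beta$ be the counting measure on its vertices, and let $\mu_n=\beta/n\in\Mdi(T)$. Every branch has infinite mass, so \eqref{eq:balance} gives $\E_h\mu_n=(h+\frac1n)\beta$, and $\nu_p=h_p\beta$. All the cut-off trees are balls, so both tightness conditions hold. However, $\bnu_\infty=\zero$, so there is no limit in $\Tdi$. The limit is the tame tree with $\mu^\circ=0$ and $\mu[C]=\infty$ for all $C$.\demo
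\end{example}

For random trees, \cite{G26} proposes to define convergence through the laws of the individual erasures. This turns out to be ordinary weak convergence on a Polish space.

\begin{thm}[Random trees]\label{thm:E}
Let $\bmu,\bmu_n$ be random elements of $\Ttame$, for instance of $\Tdi$. Then $\bmu_n\to\bmu$ in law for $\dera$ if and only if, for each $p$, $\E_{h_p}\bmu_n\to\E_{h_p}\bmu$ in law for $\dGV$.
\end{thm}

\subsection{Techniques}
The proofs are based on the finite quantity
\begin{equation}\label{eq:Phi}
\Phi_\mu(r,h)=\mu^\circ(\cB_r)+\sum_{C\in\Br_r}\mu[C]\wedge h,\qquad r\ge0,\ h>0,
\end{equation}
and on the following consequence of the balance formula:
\begin{equation}\label{eq:ball}
(\E_h\mu)^\circ(\cB_r)=\big(\Phi_\mu(r,h)-h\big)_+.
\end{equation}
Gromov-vague convergence of the erasures controls the left-hand side. The right-hand side counts the full mass of every light branch, however far out that mass lies. This is how convergence forces tightness. Bounds on $\Phi$ also give subsequential limits in $\Text$ (Proposition \ref{prop:compact}), which we then identify by comparing masses of balls (Lemma \ref{lem:rigid}).

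\section{Measures and topologies}\label{sec:prelim}
\subsection{Branches and finite models}
The set $C(x,r)=\{y:|x\wedge y|>r\}$ is the branch of level $r$ containing $x$ if $r<|x|$, and is empty otherwise. We put $\mu[\emptyset]=0$. A branch $C$ of level $r\ge0$ has a \emph{base} $b(C)$, the common ancestor of its points at height $r$. Branches are open, they separate points, and any two are nested or disjoint. They generate the Borel $\sigma$-algebra, because $d(x,y)=|x|+|y|-2|x\wedge y|$ and $\{|y|>r\}$ is a countable union of branches. Hence a finite measure is determined by its values on branches.

\begin{lemma}\label{lem:di}
A boundedly finite measure $\mu$ lies in $\Mdi(T)$ if and only if $\sum_{C\in\Br_r}\mu(C)\wedge1<\infty$ for all $r\geq0$.
\end{lemma}
\begin{proof}
Let $\mu\in\Mdi(T)$. A branch of level $r$ either contains a point of the finite set $\bullet^{r+1}(\mu)$ or lies in $\Cut(T,\bullet^{r+1}(\mu))$, which has finite mass. So the sum is finite.

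Conversely, suppose that the sums are finite. At each level, finitely many branches have infinite mass and the others have finite total mass. Hence $x\neq\rho$ is in the skeleton exactly when it is the base of a branch of infinite mass, and such a branch contains one of infinite mass at every higher level. The part of the skeleton in $\cB_r$ is thus spanned by $\rho$ and the finite set $\bullet^r(\mu)$. Moreover, $\Cut(T,\bullet^r(\mu))$ is covered by $\cB_r$ and the level-$r$ branches of finite mass.
\end{proof}

Let $\mu$ be an extended measure. By \eqref{eq:E1} and the subadditivity of $a\mapsto a\wedge h$, the function $\Phi_\mu(r,h)$ is non-decreasing in $r$. It is non-decreasing in $h$, it decreases to $\mu^\circ(\cB_r)$ as $h\searrow0$, and $\Phi_\mu(r,h)/h$ is non-increasing in $h$.

For $r,M>0$, we call a finite measure $\kappa$ an \emph{$(r,M)$-model} of $\mu$ if $\kappa=\mu^\circ$ on $B_r$ and $\kappa(C)\wedge M=\mu[C]\wedge M$ for all branches of level less than $r$. For non-negative numbers,
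\begin{equation}\label{eq:trunc}
\textstyle\big(a+\sum_ia_i\big)\wedge M=\big(a+\sum_i(a_i\wedge M)\big)\wedge M.
\end{equation}
Together with \eqref{eq:E1}, this shows that
\[
K_{r,M}\mu=\mu^\circ|_{\cB_r}+\sum_{C\in\Br_r}(\mu[C]\wedge M)\,\delta_{b(C)}
\]
is an $(r,M)$-model. It is carried by $\cB_r$ and has total mass $\Phi_\mu(r,M)$. For $\mu\in\Mdi(T)$, the measure \eqref{eq:cut} is an $(r,h)$-model.

For an extended measure we define
\[
R_{\mu,h}=\{\rho\}\cup\{x:\mu[C]\ge h\text{ for every branch }C\ni x\},
\]
and $R_{\mu,h+}$ as before. If $\kappa$ is an $(r,M)$-model and $h\le M$, then $R_{\mu,h}\cap\cB_r=R_{\kappa,h}\cap\cB_r$. The new definition agrees with the old one for finite measures, since $C(x,t)$ decreases to $\theta_xT$ as $t\nearrow|x|$. It then agrees on $\Mdi(T)$, since $K_{r,h}\mu(\theta_xT)\wedge h=\mu(\theta_xT)\wedge h$ for $r>|x|$. The tree $R_{\mu,h}\cap\cB_r=R_{K_{r,h}\mu,h}$ is of finite type. Its leaves have disjoint fringe subtrees, each of $K_{r,h}\mu$-mass at least $h$, so
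\begin{equation}\label{eq:leaves}
R_{\mu,h}\cap\cB_r\text{ has at most }\Phi_\mu(r,h)/h\text{ leaves.}
\end{equation}
Using a model, one sees that a branch of non-negative level meets $\bigcup_hR_{\mu,h}$ exactly when $\mu[C]>0$. Restricting to the closure of this union thus deletes only null branches, and gives the minimal tree which represents $\mu$ in $\Text$.

\subsection{Topological facts}\label{subsec:top}
The space $(\Tbf,\dGV)$ is complete and separable. If $\bmu_n\GV\bmu$, then all the trees embed isometrically into one complete separable metric space, with a common root, so that $\mu_n|_{\cB_r}\to\mu|_{\cB_r}$ weakly whenever $\mu(\{|x|=r\})=0$. See \cite{ALW16} Propositions 4.1 and 4.8, and \cite{G26} Section 3.4. In particular, $\mu_n(\cB_r)\to\mu(\cB_r)$ for these $r$, and $\limsup_n\mu_n(\cB_r)\le\mu(\cB_r)$ for all $r$.

We use four facts from \cite{K95}, Sections 3, 15, 23.A and 24.
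\begin{itemize}
\item A subset of a Polish space is Polish if and only if it is $G_\delta$.
\item An injective Borel map from a Borel subset of a Polish space into a Polish space has a Borel image and a Borel inverse (Lusin--Souslin).
\item The set of $w\in\{0,1\}^{\N\times\N}$ with finitely many ones in every row is not $G_{\delta\sigma}$.
\item Under a pointwise limit of a sequence of continuous maps between metric spaces, preimages of open sets are $F_\sigma$.
\end{itemize}

\section{Mass erasure in fixed $\R$-trees}\label{sec:fixed}
\subsection{Erasure of extended measures}
\begin{lemma}\label{lem:erasure}
Let $\mu$ be an extended measure and $h>0$. There is a unique extended measure $\E_h\mu$ satisfying \eqref{eq:balance} and $\E_h\mu[C]=(\mu[C]-h)_+$. If $\kappa$ is an $(r,M)$-model of $\mu$ and $h\le M$, then $(\E_h\mu)^\circ=\E_h\kappa$ on $B_r$. The operators $\E_h$ form a semigroup, satisfy \eqref{eq:ball}, and agree on $\Mdi(T)$ with those of Section \ref{subsec:recall}. In particular, they preserve properness.
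\end{lemma}
\begin{proof}
Every branch is an increasing union of a sequence of sets $\theta_xT$. So for finite $\kappa$, \eqref{eq:ME} gives $\E_h\kappa(C)=\kappa(C)-\kappa(C)\wedge h$. Subtracting the same identity for all $C'\in\Br_s(C)$ proves \eqref{eq:balance} for $\kappa$. For $s<r$ and $h\le M$, the right-hand side of \eqref{eq:balance} is unchanged when $\mu$ is replaced by an $(r,M)$-model. The measures $\E_h\kappa|_{B_r}$ are therefore consistent as the model varies, and they define the unique measure $(\E_h\mu)^\circ$ satisfying \eqref{eq:balance}.

Condition \eqref{eq:E2} for $\E_h\mu$ is clear. If $\mu[C]<\infty$, then \eqref{eq:E1} for $\E_h\mu$ follows by adding $\sum_{C'}(\mu[C']-h)_+$ to \eqref{eq:balance}. If $\mu[C]=\infty$, then \eqref{eq:E1} and \eqref{eq:E2} give some $C'\in\Br_s(C)$ with $\mu[C']=\infty$, and both sides are infinite.

The semigroup property follows from $a\wedge h+(a-h)_+\wedge h'=a\wedge(h+h')$. Taking $C=T$ in \eqref{eq:balance} gives $(\E_h\mu)^\circ(\cB_r)=\Phi_\mu(r,h)-\mu[T]\wedge h$. This is \eqref{eq:ball}, because $\Phi_\mu(r,h)=\mu[T]$ when $\mu[T]<h$. Finally, for $\mu\in\Mdi(T)$ the model \eqref{eq:cut} shows that $(\E_h\mu)^\circ$ is the erasure of Section \ref{subsec:recall}, and then \eqref{eq:ME} shows that $\E_h\mu$ is proper.
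\end{proof}

Note that $(\E_h\mu)^\circ$ is carried by $R_{\mu,h}$, and that $R_{\E_h\mu,h'}=R_{\mu,h+h'}$. By \eqref{eq:ball},
\begin{equation}\label{eq:mono}
h\mapsto h^{-1}(\E_h\mu)^\circ(\cB_r)\quad\text{is non-increasing.}
\end{equation}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\mu$ be an extended measure and $h>0$. Then $\E_h(\mu^\circ)(\cB_r)\le(\E_h\mu)^\circ(\cB_r)$ for all $r$. If equality holds for arbitrarily large $r$, then $\mu$ is proper or $(\E_h\mu)^\circ=0$. In both cases, $\E_h(\mu^\circ)=(\E_h\mu)^\circ$.
\end{lemma}
\begin{proof}
We have $\Phi_{\mu^\circ}\le\Phi_\mu$ term by term, so \eqref{eq:ball} gives the inequality. Suppose that equality holds for arbitrarily large $r$ and that $(\E_h\mu)^\circ\ne0$. Then $\Phi_{\mu^\circ}(r,h)=\Phi_\mu(r,h)$ for arbitrarily large $r$, and for these $r$,
\[
\mu^\circ(C')\wedge h=\mu[C']\wedge h\qquad\text{for all }C'\in\Br_r.
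\]
Let $C$ be a branch. If $\mu^\circ(C)=\infty$, then $\mu[C]=\infty$. Otherwise, choose such an $r$ above the level of $C$ with $\mu^\circ(C\setminus\cB_r)<h$. Then $\mu[C']=\mu^\circ(C')$ for all $C'\in\Br_r(C)$, and \eqref{eq:E1} gives $\mu[C]=\mu^\circ(C)$. So $\mu$ is proper. The last claim is clear for proper $\mu$, and follows from the inequality if $(\E_h\mu)^\circ=0$.
\end{proof}

\subsection{Approximation by mass erasures}
The next estimate adapts the formula for the Kantorovich--Rubinstein distance on a tree, for which see Evans and Matsen \cite{EM12}. Put
\[
I_\mu(r,h)=\int_0^r\big(\Phi_\mu(t,h)-\mu^\circ(\cB_t)\big)\,dt.
\]

\begin{lemma}\label{lem:approx}
For $\bmu\in\Text$, $h>0$, $r\ge1$ and $\varepsilon\in(0,1]$,
\[
\dGV\big(\bmu^\circ,(\E_h\bmu)^\circ\big)\le e^{1-r}+h+\varepsilon\big(1+2\Phi_\mu(r,h)\big)+\varepsilon^{-1}I_\mu(r,h).
\]
In particular, $(\E_h\bmu)^\circ\GV\bmu^\circ$ as $h\searrow0$.
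\end{lemma}
\begin{proof}
Write $\alpha=\mu^\circ$, $\beta=(\E_h\mu)^\circ$ and $\kappa=K_{r,h}\mu$. Let $f\colon T\to[0,1]$ be $L$-Lipschitz and zero outside $B_r$. Then $\int f\,d\alpha-\int f\,d\beta=\int f\,d(\kappa-\E_h\kappa)$. Put $t_j=jr/N$. For $x\in\cB_r\setminus\{\rho\}$, let $f_N(x)$ be the value of $f$ at the ancestor of $x$ of height $\max\{t_j:t_j<|x|\}$, and let $f_N(\rho)=f(\rho)$. On $\cB_r$ we have $|f-f_N|\le Lr/N$ and, by telescoping,
\[
f_N=f(\rho)+\sum_{j=1}^{N-1}\sum_{C\in\Br_{t_j}}c_C\mathbf 1_C\qquad\text{with }|c_C|\le Lr/N.
\]
Since $(\kappa-\E_h\kappa)(C)=\mu[C]\wedge h$ for branches of level less than $r$,
\[
\Big|\int f_N\,d(\kappa-\E_h\kappa)\Big|\le h+\frac{Lr}{N}\sum_{j=1}^{N-1}\big(\Phi_\mu(t_j,h)-\mu^\circ(\cB_{t_j})\big).
\]
This is a Riemann sum for a difference of monotone functions. Letting $N\to\infty$ gives $|\int f\,d\alpha-\int f\,d\beta|\le h+LI_\mu(r,h)$.

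For a closed set $A$ and $s\le r-1$, apply this to $f=(1-d(\cdot,A\cap\cB_s)/\varepsilon)_+$. It follows that the Prokhorov distance between $\alpha|_{\cB_s}$ and $\beta|_{\cB_s}$ is at most
\[
\varepsilon+h+\varepsilon^{-1}I_\mu(r,h)+(\alpha+\beta)(\cB_{s+\varepsilon}\setminus\cB_s).
\]
By Fubini's theorem, the integral of the last term over $s\in[0,r-1]$ is at most $\varepsilon(\alpha+\beta)(\cB_r)\le2\varepsilon\Phi_\mu(r,h)$. This proves the bound. For the last claim let $h\to0$, so that $I_\mu(r,h)\to0$, then $\varepsilon\to0$, and then $r\to\infty$.
\end{proof}

\begin{cor}\label{cor:height}
Let $\bmu_n\in\Tdi$ and $\bmu\in\Text$. Suppose that $\E_h\bmu_n\GV(\E_h\bmu)^\circ$ for all $h>0$, and that $\liminf_n\mu_n(\cB_t)\ge\mu^\circ(\cB_t)$ for almost every $t$. Then $\E_{a_n}\bmu_n\GV\bmu^\circ$ whenever $a_n\to0$ in $[0,\infty)$.
\end{cor}
\begin{proof}
By \eqref{eq:ball}, $\limsup_n\Phi_{\mu_n}(t,h)\le\Phi_\mu(t,h)+h$ for all $t$ and $h$. The reverse Fatou lemma gives $\limsup_nI_{\mu_n}(r,h)\le I_\mu(r,h)+rh$. The bound in Lemma \ref{lem:approx} is non-decreasing in $h$, so
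\[
\lim_{h\searrow0}\ \limsup_{n\to\infty}\ \sup_{0\le a\le h}\dGV(\bmu_n,\E_a\bmu_n)=0.
\]
Now use the triangle inequality along $\E_{a_n}\bmu_n$, $\bmu_n$, $\E_h\bmu_n$, $(\E_h\bmu)^\circ$, $\bmu^\circ$.
\end{proof}

\section{Mass erasure in the Gromov setting}\label{sec:gromov}
\subsection{Compactness and uniqueness}
\begin{prop}[Compactness]\label{prop:compact}
Let $\bmu_n\in\Text$, and suppose for one $h>0$ that $\sup_n(\E_h\mu_n)^\circ(\cB_r)<\infty$ for all $r$. Then there are $\bmu\in\Text$ and a subsequence along which, whenever $a_n\to a$ in $(0,\infty)$,
\begin{enumerate}[$(a)$]
\item $(\E_{a_n}\bmu_n)^\circ\GV(\E_a\bmu)^\circ$, and
\item if $R_{\mu,a+}=R_{\mu,a}$, then $R_{\mu_n,a_n}\cap\cB_r\to R_{\mu,a}\cap\cB_r$ in the rooted Gromov--Hausdorff distance for every $r>0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:ball} and the monotonicity properties of $\Phi$, we have $\sup_n\Phi_{\mu_n}(r,M)<\infty$ for all $r$ and $M$.

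\medskip\noindent\emph{Step 1: the limit tree.} The trees $S_{n,k}=R_{\mu_n,1/k}\cap\cB_k$ increase with $k$. By \eqref{eq:leaves}, there are integers $j_1<j_2<\cdots$ and points $x_{n,i}\in T_n$, with repetitions allowed, such that $x_{n,1},\dots,x_{n,j_k}$ span $S_{n,k}$ for all $n$ and $k$. Pass to a subsequence along which all the bounded sequences $(|x_{n,i}\wedge x_{n,l}|)_n$ converge. Write $x(t)$ for the ancestor of $x$ at height $t\wedge|x|$. The distances
\[
d_n\big(x_{n,i}(s),x_{n,l}(t)\big)=s\wedge|x_{n,i}|+t\wedge|x_{n,l}|-2\min\{s,t,|x_{n,i}\wedge x_{n,l}|\}
\]
converge, uniformly in $s$ and $t$, to a pseudo-metric on $\N\times[0,\infty)$. The metric quotient is connected and $0$-hyperbolic, so its completion $T$ is a tree (see \cite{E08}). It contains points $x_i$ with $|x_i\wedge x_l|=\lim_n|x_{n,i}\wedge x_{n,l}|$. The subtrees $S_k$ spanned by $x_1,\dots,x_{j_k}$ have a dense union. Hence every branch of $T$ is of the form $C(x_i,t)$.

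Define maps into $[0,\infty)^\N$, with the product topology, by $g_n(y)=(|y\wedge x_{n,i}|)_{i}$ on $T_n$ and $g(y)=(|y\wedge x_i|)_{i}$ on $T$. The map $g$ is continuous, and it is injective because branches separate points. Moreover,
\begin{equation}\label{eq:g}
g_n(x_{n,i}(t_n))\to g(x_i(t))\qquad\text{whenever }t_n\to t.
\end{equation}
Let $\psi_k(u)=(\max_{l\le i}u_l-\max_{l<i}u_l)_{i\le j_k}$, where $\max\emptyset=0$. The $i$th coordinate of $\psi_k(g(y))$ is the length of the part of $[\rho,y]$ in $[\rho,x_i]\setminus\bigcup_{l<i}[\rho,x_l]$. So $\psi_k\circ g$ embeds $S_k$ isometrically into $(\R^{j_k},\|\cdot\|_1)$, with the root at the origin, and $\psi_k\circ g_n$ does the same for $S_{n,k}$. This is the sequential embedding of Aldous \cite{A93}.

\medskip\noindent\emph{Step 2: limits of finite measures.} Let $\alpha_n$ be measures on $T_n$ of bounded total mass, all carried by $\cB_r$ for some $r$. Write $\alpha_n\rightharpoonup\alpha$ if $\alpha$ is a finite measure on $T$ and $\alpha_n\circ g_n^{-1}\to\alpha\circ g^{-1}$ weakly. We claim that some subsequence converges in this sense.

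Since $[0,r]^\N$ is compact, $\alpha_n\circ g_n^{-1}$ has a weak limit $\gamma$ along a subsequence. Let $u$ be in the support of $\gamma$. Along a further subsequence, $u=\lim_ng_n(y_n)$ with $|y_n|\le r$. Let $y_{n,k}$ be the highest ancestor of $y_n$ in $S_{n,k}$. By a diagonal argument, we may assume for each $k$ that $y_{n,k}\in[\rho_n,x_{n,i(k)}]$ for large $n$, with $i(k)\le j_k$, and that $|y_{n,k}|\to t_k$. The points $z_k=x_{i(k)}(t_k)$ satisfy $d(z_k,z_{k'})=|t_k-t_{k'}|$, and $(t_k)$ is non-decreasing and bounded by $r$. So $z_k\to z$ for some $z\in\cB_r$. The first $j_k$ coordinates of $g_n(y_n)$ and $g_n(y_{n,k})$ agree. By \eqref{eq:g}, so do those of $u$ and $g(z_k)$. Hence $u=g(z)$. By the Lusin--Souslin theorem, $\gamma=\alpha\circ g^{-1}$ for some $\alpha$ carried by $\cB_r$. This proves the claim.

We record two consequences of $\alpha_n\rightharpoonup\alpha$. First, suppose that $\alpha_n$ is carried by $S_{n,q}$ for large $n$. We may then take $y_n\in S_{n,q}$ above, so $z=z_q$ and $\alpha$ is carried by $S_q$. Applying $\psi_q$, we get $\alpha_n\to\alpha$ weakly in $\R^{j_q}$. Second,
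\begin{equation}\label{eq:tails}
\alpha_n(C(x_{n,i},t))\to\alpha(C(x_i,t))\qquad\text{for every $i$ and almost every }t\in\R.
\end{equation}
By right-continuity in $t$, these limits determine $\alpha$. Now apply the claim to subsequences of $(\E_{a_n}\alpha_n)$. By \eqref{eq:tails}, every limit gives mass $(\alpha(C)-a)_+$ to each branch $C$. Therefore $\E_{a_n}\alpha_n\rightharpoonup\E_a\alpha$.

\medskip\noindent\emph{Step 3: the limit measure.} Put $\kappa_{n,k}=K_{k,k}\mu_n$, and pass to a subsequence with $\kappa_{n,k}\rightharpoonup\kappa_k$ for every $k$. This is the subsequence in the statement. If $q\ge k$ and $q>1/a$, then $\E_{a_n}\kappa_{n,k}$ is carried by $S_{n,q}$ for large $n$. By Step 2,
\begin{equation}\label{eq:weak}
\E_a\kappa_k\text{ is carried by }S_q,\qquad\text{and}\qquad\E_{a_n}\kappa_{n,k}\to\E_a\kappa_k\text{ weakly in }\R^{j_q}.
\end{equation}
Let $k\le l$. Both $\kappa_{n,k}$ and $\kappa_{n,l}$ are $(k,k)$-models of $\mu_n$. So \eqref{eq:tails} and right-continuity give $\kappa_k(C)\wedge k=\kappa_l(C)\wedge k$ for all branches of level less than $k$. Also, Lemma \ref{lem:erasure} and \eqref{eq:weak} give $\E_1\kappa_k=\E_1\kappa_l$ on the open ball $B_k$. Inserting these two facts into \eqref{eq:balance} with $h=1$ shows that $\kappa_k=\kappa_l$ on $B_k$.

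We may thus define $\mu^\circ=\kappa_k$ on $B_k$, and $\mu[C]=\lim_k\kappa_k(C)\wedge k$. Then $\mu[C]\wedge k=\kappa_k(C)\wedge k$ for branches of level less than $k$, which gives \eqref{eq:E2}. By \eqref{eq:trunc} and the additivity of $\kappa_k$, the two sides of \eqref{eq:E1} have the same minimum with $k$ for every $k>s$, so they are equal. Hence $\mu$ is an extended measure, and $\kappa_k$ is a $(k,k)$-model of it. For $k>a$, Lemma \ref{lem:erasure} and \eqref{eq:weak} show that $(\E_{a_n}\mu_n)^\circ|_{\cB_r}\to(\E_a\mu)^\circ|_{\cB_r}$ in $d_{\mathrm{GP}}$ for almost every $r<k$. This proves $(a)$.

\medskip\noindent\emph{Step 4: the subtrees.} Fix $r$ and integers $q\ge k>r\vee a$ with $q>2/a$. For large $n$, $R_{\mu_n,a_n}\cap\cB_r\subseteq S_{n,q}$. If $x\in R_{\mu,a}\cap\cB_r$ and $x\ne\rho$, then $\E_{a/2}\kappa_k(\theta_xT)>0$, so $x\in S_q$ by \eqref{eq:weak}. Thus $R_{\mu,a}\cap\cB_r$ is spanned by the points $x_i(\tau_i\wedge r)$, $i\le j_q$, where
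\[
\tau_i=\sup\{t\ge0:\mu[C(x_i,t)]\ge a\},\qquad\sup\emptyset=0.
\]
The same holds in $T_n$, with $\tau_{n,i}$ defined from $\mu_n$ and $a_n$. By \eqref{eq:g}, it suffices to prove that $\tau_{n,i}\to\tau_i$.

Applying \eqref{eq:tails} to all the models gives $\mu_n[C(x_{n,i},t)]\to\mu[C(x_i,t)]$ in $[0,\infty]$ for almost every $t$. If $t>\tau_i$, then $\mu[C(x_i,t)]<a$. If $0\le t<\tau_i$, then the open set $C(x_i,t)$ meets $R_{\mu,a}=R_{\mu,a+}$. It therefore meets $R_{\mu,a'}$ for some $a'>a$, and so $\mu[C(x_i,t)]>a$. Since these masses are monotone in $t$, we get $\tau_{n,i}\to\tau_i$.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
If $\bmu\in\Ttame\setminus\{\zero\}$, $\bnu\in\Text$ and $\dera(\bmu,\bnu)=0$, then $\bnu=\bmu$.
\end{prop}
\begin{proof}
Fix $p$ with $h_p<\mu[T]$. For $q>p$ and $h=h_p-h_q$, the semigroup property gives
\[
\E_h\big((\E_{h_q}\bnu)^\circ\big)=\E_{h_p}\bmu=(\E_h\E_{h_q}\bnu)^\circ\neq\zero.
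\]
By Lemma \ref{lem:rigid}, $\E_{h_q}\bnu$ is proper. So $\bnu$ is tame and $\E_{h_q}\bnu=\E_{h_q}\bmu$. Let $\varphi_q$ be an isometry between the minimal trees which realizes this equality. For every $h>h_q$, it maps $R_{\mu,h}$ onto $R_{\nu,h}$ and $\E_h\mu$ to $\E_h\nu$.

There are only finitely many root-preserving bijective isometries between two trees of finite type. So, along a subsequence, the restriction of $\varphi_q$ to each $R_{\mu,1/k}\cap\cB_k$ is eventually independent of $q$. By minimality and completeness, the limit extends to a root-preserving bijective isometry $\varphi$ between the two trees. It maps the proper measure $\E_h\mu$ to $\E_h\nu$ for every $h>0$. Hence $(\mu[C]-h)_+=(\nu[\varphi(C)]-h)_+$ for all $h$, and so $\mu[C]=\nu[\varphi(C)]$. By \eqref{eq:balance}, $\varphi$ also maps $\mu^\circ$ to $\nu^\circ$.
\end{proof}

\begin{cor}\label{cor:full}
Let $\bmu_n\in\Text$ and $\bmu\in\Ttame$ satisfy $\dera(\bmu_n,\bmu)\to0$. Then Proposition \ref{prop:compact}$(a)$ holds along the whole sequence, with limit $\bmu$. If $\bmu\ne\zero$, so does $(b)$.
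\end{cor}
\begin{proof}
If $\bmu=\zero$, use \eqref{eq:mono}. Otherwise, Proposition \ref{prop:compact} applies to every subsequence. Each limit it produces is at $\dera$-distance zero from $\bmu$, and so equals $\bmu$.
\end{proof}

\begin{example}\label{ex:swap}
Tameness cannot be dropped from Proposition \ref{prop:unique}. We use a symmetry in the manner of \cite{DW26} Example 1.10. Join the root by unit edges to two vertices $x$ and $y$. Attach two rays at $x$ and three at $y$, and put all the mass at the far ends of these rays. For $\mu$, take the masses $(2,3)$ above $x$ and $(1,1,2)$ above $y$. For $\nu$, take $(2,2)$ and $(1,1,3)$. Then $\bmu\ne\bnu$. By \eqref{eq:balance}, the visible part of the $h$-erasure consists of an atom $\sum_i(m_i\wedge h)-(\sum_im_i)\wedge h$ at each vertex with outgoing masses $(m_i)$. For $h\le2$ this does not distinguish $2$ from $3$, so the two visible parts coincide. For $h\ge2$ it does not distinguish $(1,1)$ from $(2)$, so they coincide after $x$ and $y$ are exchanged. Thus $(\E_h\bmu)^\circ=(\E_h\bnu)^\circ$ for every $h>0$.\demo
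\end{example}

\subsection{A numerical characterization of cut-tightness}
\begin{prop}\label{prop:cut}
Let $\bmu_n\GV\bmu$ in $\Tdi$. Then $\liminf_n\Phi_{\mu_n}(r,h)\ge\Phi_\mu(r,h)$ for all $\mu$-nice $r$ and all $h>0$. Moreover, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $(\bmu_n)$ is cut-tight relative to $\bmu$.
\item $\Phi_{\mu_n}(r,h)\to\Phi_\mu(r,h)$ for all $\mu$-nice $r$ and all $h>0$.
\item For one $h>0$ and arbitrarily large $\mu$-nice $r$, $\limsup_n\Phi_{\mu_n}(r,h)\le\Phi_\mu(r,h)$.
\end{enumerate}
In that case, $(\bmu_n)$ is cut-tight at every $\mu$-nice $r$. The sets $P_n$ in \eqref{eq:cuttight} then eventually have exactly $|{\bullet^r(\mu)}|$ elements. The masses $\mu_n(\theta_xT_n)$ tend to infinity for $x\in P_n$, and are eventually uniformly bounded over the other points of height $r$.
\end{prop}
\begin{proof}
Embed all the trees in one space $(Z,d)$ as in Section \ref{subsec:top}. For each branch $C$ of $T$ at a nice level $r$, choose a point $y\in C$ in the support of $\mu$ and points $y_n\in T_n$ with $y_n\to y$. Put $C^n=C(y_n,r)\subseteq T_n$, which is a branch of level $r$ for large $n$. For two such choices, $|y_n\wedge y_n'|\to|y\wedge y'|$. Also, $T$ has no branch points at nice heights. So for given branches $C$ and $D$ at nice levels, the following hold for large $n$. If $D\subseteq C$, then $D^n\subseteq C^n$. If $C\ne D$ have the same level, then $b(C^n)\ne b(D^n)$.

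For $r'>r$ and $R<\infty$, the open set $\{z\in Z:|z|<R,\ |z|+|y|-d(z,y)>2r'\}$ eventually meets $T_n$ only inside $C^n\cap B_R$. Apply the Portmanteau theorem and let $r'\searrow r$. This gives
\begin{equation}\label{eq:lsc}
\liminf_{n\to\infty}\mu_n(C^n\cap B_R)\ge\mu(C\cap B_R),\qquad\text{and hence}\qquad\liminf_{n\to\infty}\mu_n(C^n)\ge\mu(C).
\end{equation}
Summing over finite families of branches proves the first assertion.

For nice $r$, let $\mathscr I_r\subseteq\Br_r$ consist of the $|{\bullet^r(\mu)}|$ branches of infinite mass. Put $U(r)=T\setminus\bigcup_{C\in\mathscr I_r}C$ and $U_n(r)=T_n\setminus\bigcup_{C\in\mathscr I_r}C^n$, and note that $\mu(U(r))<\infty$. We show that $(a)$, $(b)$ and $(c)$ are all equivalent to
\begin{equation}\label{eq:D}
\lim_{R\to\infty}\limsup_{n\to\infty}\mu_n(U_n(s)\setminus\cB_R)=0\qquad\text{for every nice }s.
\end{equation}

Assume $(a)$. Given a nice $s$, take a nice $r>s$ and sets $P_n$ satisfying \eqref{eq:cuttight}. Then $\limsup_n\mu_n(\Cut(T_n,P_n))<\infty$, whereas $\mu_n(C^n)\to\infty$ for $C\in\mathscr I_r$. Counting points, we get $P_n=\{b(C^n):C\in\mathscr I_r\}$ for large $n$. This argument applies at any nice radius where \eqref{eq:cuttight} holds, and proves the assertions about $P_n$. Each $C\in\mathscr I_r$ lies in some $D\in\mathscr I_s$, and then $\theta_{b(C^n)}T_n\subseteq D^n$ for large $n$. So $U_n(s)\subseteq\Cut(T_n,P_n)$, and \eqref{eq:D} follows. Conversely, \eqref{eq:D} gives cut-tightness at every nice $s$, with $P_n=\{b(C^n):C\in\mathscr I_s\}$.

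Assume \eqref{eq:D}, and let $r<R$ be nice. By \eqref{eq:lsc},
\[
\limsup_{n\to\infty}\mu_n(U_n(r)\cap\cB_R)\le\mu(\cB_R)-\sum_{C\in\mathscr I_r}\mu(C\cap B_R)\le\mu(U(r)).
\]
Hence $\limsup_n\mu_n(U_n(r))\le\mu(U(r))$. For a finite family $\mathscr F\subseteq\Br_r\setminus\mathscr I_r$ and large $n$,
\[
\Phi_{\mu_n}(r,h)\le h|\mathscr I_r|+\mu_n(U_n(r))-\sum_{C\in\mathscr F}(\mu_n(C^n)-h)_+.
\]
Take the upper limit using \eqref{eq:lsc}, and let $\mathscr F$ increase to $\Br_r\setminus\mathscr I_r$. The resulting bound is $\Phi_\mu(r,h)$. This proves $(b)$, which implies $(c)$.

Finally, assume $(c)$ and fix a nice $s$. Let $R>s$ be one of the radii in $(c)$, so large that $\varepsilon_R=\mu(U(s)\setminus\cB_R)<h$. Let $\Sigma_n$ be the sum of $\mu_n(D)\wedge h$ over the level-$R$ branches $D$ of $T_n$ inside $U_n(s)$. If $\mathscr F$ is a finite family of level-$R$ branches of $T$ outside $U(s)$, then for large $n$,
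\[
\Phi_{\mu_n}(R,h)\ge\mu_n(\cB_R)+\Sigma_n+\sum_{D\in\mathscr F}\mu_n(D^n)\wedge h.
\]
Use $(c)$ and \eqref{eq:lsc}, and let $\mathscr F$ increase. We obtain $\limsup_n\Sigma_n\le\varepsilon_R<h$. For large $n$, no term of $\Sigma_n$ is then truncated, so $\Sigma_n=\mu_n(U_n(s)\setminus\cB_R)$. Since $\varepsilon_R\to0$ as $R\to\infty$, we get \eqref{eq:D}.
\end{proof}

\subsection{The limit theorems}
\begin{proof}[Proof of Theorem \ref{thm:A}]
The implications $(b)\Rightarrow(c)\Rightarrow(d)$ are immediate. Assume $(d)$. Since $h<\mu(T)$, the measure $\E_h\mu$ is non-zero. So \eqref{eq:ball} gives $\Phi_\mu(r,h)=\E_h\mu(\cB_r)+h$ for large $r$, while always $\Phi_{\mu_n}(r,h)\le\E_h\mu_n(\cB_r)+h$. Thus Proposition \ref{prop:cut}$(c)$ holds, and $(a)$ follows.

Assume $(a)$. By Proposition \ref{prop:cut}$(b)$ and \eqref{eq:ball}, $\E_h\mu_n(\cB_r)\to\E_h\mu(\cB_r)$ for all nice $r$ and all $h>0$. Every subsequence therefore has a further subsequence with a limit $\bnu\in\Text$ as in Proposition \ref{prop:compact}. For each $h>0$,
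\begin{equation}\label{eq:sameballs}
(\E_h\nu)^\circ(\cB_r)=\E_h\mu(\cB_r)
\end{equation}
for almost every $r$, and hence for every $r$ by right-continuity. Letting $h\to0$ gives $\nu^\circ(\cB_r)=\mu(\cB_r)$. By Corollary \ref{cor:height}, $\bmu_n\GV\bnu^\circ$ along the subsequence, so $\bnu^\circ=\bmu$. Now \eqref{eq:sameballs} with $h<\mu(T)$ and Lemma \ref{lem:rigid} show that $\bnu$ is proper, that is, $\bnu=\bmu$. So $(b)$ holds along the subsequence, by Proposition \ref{prop:compact} if $a>0$ and by Corollary \ref{cor:height} if $a=0$. It therefore holds along the whole sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Corollary \ref{cor:full} gives $\bmu_n\ME\bmu$ and $(ii)$. Part $(iii)$ follows from Corollary \ref{cor:height} and Theorem \ref{thm:A}.

For $(i)$, let first $h<\mu(T)$. By the semigroup property, the sequence $\E_h\bmu_n\GV\E_h\bmu\ne\zero$ satisfies Theorem \ref{thm:A}$(c)$, so it is cut-tight relative to $\E_h\bmu$. We check that $r$ is $\E_h\mu$-nice. Any finitely many branches of level $r$ have distinct bases, and so lie in distinct branches of level $t$ when $t<r$ is close to $r$. Hence $\Phi_\mu(t,h)\to\Phi_\mu(r,h)$ as $t\nearrow r$, and by \eqref{eq:ball} the sphere of radius $r$ is $\E_h\mu$-null. Also $\bullet^r(\E_h\mu)=\bullet^r(\mu)$, by \eqref{eq:ME}. The last part of Proposition \ref{prop:cut} now applies at $r$. Since $\E_h$ changes each mass $\mu_n(\theta_xT_n)$ by at most $h$, the sets it provides are eventually the sets $P_n$ in the statement.

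The case $h\ge\mu(T)$ follows, because for $R>r$ the set $\Cut(T_n,P_n)\setminus\cB_R$ is a disjoint union of branches, so its $\E_h\mu_n$-mass is non-increasing in $h$.
\end{proof}

\subsection{The completion and its Borel structure}
We identify a point of $\X$ with the sequence $V=(V_p)_{p\ge1}$, where $V_p=(\E_{h_p}\bmu)^\circ\in\Tdi$ for any representative $\bmu$. This makes $\X$ a subspace of the separable space $(\Tbf)^\N$. By Lemma \ref{lem:approx}, the limit $\pi(V)=\lim_pV_p=\bmu^\circ$ exists in $(\Tdi,\dGV)$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
$(i)$ If $(\bmu_n)$ is Cauchy, then $(\E_{h_1}\bmu_n)^\circ$ converges Gromov-vaguely. So Proposition \ref{prop:compact} gives a convergent subsequence, and $\X$ is complete. For $k\ge h_1$, Lemma \ref{lem:erasure} shows that $K_{k,k}\mu$ is within $\dera$-distance $e^{-k}$ of $\mu$. Hence $\Tfin$ is dense. The compactness condition is sufficient by Proposition \ref{prop:compact}. It is necessary because $(\E_{h_1}\mu_n)^\circ(\cB_r)$, and hence $\Phi_{\mu_n}(r,1)$, is bounded along any convergent sequence.

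$(ii)$ The first sentence follows from Proposition \ref{prop:unique} and Corollary \ref{cor:full}. For $\boldsymbol\alpha,\boldsymbol\beta\in\Tdi$, $k\in\N$ and $h>0$, put
\[
\Delta_{k,h}(\boldsymbol\alpha,\boldsymbol\beta)=\int_0^k\big(\beta(\cB_r)-\E_h\alpha(\cB_r)\big)\,dr.
\]
This function is Gromov-vaguely upper semicontinuous, by \eqref{eq:ball}, the first assertion of Proposition \ref{prop:cut} and Fatou's lemma. We claim that, as subsets of $\X$,
\begin{align}
\Ttame&=\{V:\Delta_{k,h_p-h_q}(V_q,V_p)=0\text{ for all $k$ and all }p<q\},\label{eq:tame}\\
\Tdi&=\{V:\Delta_{k,h_p}(\pi(V),V_p)=0\text{ for all $k$ and }p\}.\label{eq:di}
\end{align}
The inclusions $\subseteq$ are clear. Conversely, let $\bmu$ represent $V$. If all $V_p$ are null, then $V$ is also represented by $\zero$. Otherwise fix $p$ with $V_p\ne\zero$. By Lemma \ref{lem:rigid}, the integrands above are non-negative. If the integrals vanish, that lemma shows that $\E_{h_q}\bmu$ is proper for all $q>p$ in the first case, and that $\bmu$ is proper in the second. This proves the claim.

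By non-negativity, a condition $\Delta=0$ in \eqref{eq:tame} or \eqref{eq:di} says that $\Delta<1/j$ for all $j\in\N$. In \eqref{eq:tame} these are open conditions on $V$, so $\Ttame$ is $G_\delta$.

$(iii)$ The map $V\mapsto(\pi(V),V_p)$ is a pointwise limit of continuous maps. So each condition $\Delta<1/j$ in \eqref{eq:di} defines an $F_\sigma$ set, and $\Tdi$ is $F_{\sigma\delta}$. The Borel map $\pi$ restricts to the identity from $(\Tdi,\dera)$ to $(\Tdi,\dGV)$. By the Lusin--Souslin theorem, the two Borel $\sigma$-algebras coincide.

To see that $\Tdi$ is not $G_{\delta\sigma}$, let $w\in\{0,1\}^{\N\times\N}$. For $i\ge1$, let $T^{(i)}$ be the completion of the binary tree which has $2^{j-1}$ edges in generation $j\ge1$, each of length $w_{ij}+2^{-j}$. Glue these trees at their roots to form $T$. Define $\mu_w[T]=1$, and $\mu_w[C]=2^{1-i-j}$ if the branch $C$ starts on an edge of generation $j$ in $T^{(i)}$. If row $i$ of $w$ has finitely many ones, then $T^{(i)}$ is bounded and its leaves form a Cantor set. In that case let $\mu_w^\circ$ put mass $2^{-i}$ uniformly on these leaves. Otherwise let $\mu_w^\circ$ vanish on $T^{(i)}$.

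This defines an extended measure, which is proper exactly when every row of $w$ has finitely many ones. The numbers $(\mu_w[C]-h)_+$ are finite, and they vanish unless $C=T$ or $C$ starts on one of the finitely many edges with $2^{1-i-j}>h$. By \eqref{eq:E1}, $\E_h\bmu_w$ is thus proper and depends on only finitely many entries of $w$. So $w\mapsto\bmu_w$ is a continuous map into $\Ttame$. The preimage of $\Tdi$ under this map is not $G_{\delta\sigma}$ (Section \ref{subsec:top}), and therefore neither is $\Tdi$.
\end{proof}

\subsection{Existence of a limit, and random trees}
\begin{proof}[Proof of Theorem \ref{thm:D}]
Proposition \ref{prop:compact} gives $\bmu\in\Text$ with $\bnu_p=(\E_{h_p}\bmu)^\circ$ for all $p$. So $\dera(\bmu_n,\bmu)\to0$, and $\bnu_\infty=\bmu^\circ$ by Lemma \ref{lem:approx}. If all $\bnu_p$ are null, apply Corollary \ref{cor:full} with limit $\zero$. Now let $\bnu_p\ne\zero$.

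The equalities in $(i)$ and $(ii)$ are necessary, by the semigroup property and Lemma \ref{lem:approx}. Suppose that they hold for the masses of arbitrarily large balls. Then Lemma \ref{lem:rigid} shows that $\bmu$ is tame in case $(i)$, and proper in case $(ii)$. Corollary \ref{cor:full} gives $\bmu_n\ME\bmu$. Finally, $\bnu_q\ne\zero$ for $q>p$, by \eqref{eq:mono}. The second equivalence in $(i)$ is therefore Theorem \ref{thm:A}, applied to $\E_{h_q}\bmu_n\GV\bnu_q$ with $h=h_p-h_q$. Here the equality $\E_h\bnu_q=\bnu_p\ne\zero$ ensures that $h$ is less than the total mass of $\bnu_q$.
\end{proof}

\begin{rmk}
We can now say which hypothesis is missing from \cite{G26} Theorem 2.22. Let $\mu$ be tame, let $\nu_p=\E_{h_p}\mu$, and let $\mu[C]<\infty$. For $R$ above the level of $C$, the mass $\nu_p(C\setminus\cB_R)=\sum_{C'\in\Br_R(C)}(\mu[C']-h_p)_+$ increases to $\mu[C]-\mu^\circ(C\cap\cB_R)$ as $p\to\infty$. So tightness of $(\nu_p)_p$ on the cut-off trees gives $\mu[C]=\mu^\circ(C)$ for these branches. It says nothing about branches with $\mu[C]=\infty$. Given that tightness, $\mu$ is proper exactly when $\mu^\circ$ has the same skeleton as the $\nu_p$.\demo
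\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:E}]
The condition is necessary by the continuous mapping theorem. Conversely, suppose that it holds. The sequences $(\E_{h_p}\bmu_n)_{p}$ are then tight in $(\Tbf)^\N$, since each coordinate is tight. Let $V$ be a limit in law along a subsequence. The subspace $\X$ is complete, hence closed, so $V\in\X$ almost surely.

Fix $p<q$ and put $h=h_p-h_q$. By Theorem \ref{thm:C}, $\E_h$ is a Borel map on $(\Tdi,\dGV)$. Since $V_q$ has the law of $\E_{h_q}\bmu$, both $\E_hV_q$ and $V_p$ have the law of $\E_{h_p}\bmu$. By Lemma \ref{lem:rigid}, $\E_hV_q(\cB_r)\le V_p(\cB_r)$ for every $r\in\N$. Two ordered real random variables with the same law are almost surely equal. So Lemma \ref{lem:rigid} gives $V_p=\E_hV_q$ almost surely.

It follows that $(V_1,\dots,V_q)$ has the law of $(\E_{h_1}\bmu,\dots,\E_{h_q}\bmu)$ for every $q$. This identifies every subsequential limit. Hence $\bmu_n\to\bmu$ in law in $\X$, and therefore in its subspace $\Ttame$.
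\end{proof}

\end{document}
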